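\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Demu\v{s}kin Groups and Hilbert 90]
{Demu\v{s}kin groups, divisible Brauer groups, and Hilbert's
Theorem 90}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Labute, Lemire, Min\'a\v{c}, and Swallow characterized the
    Demu\v{s}kin groups among maximal pro-$p$ Galois groups by the
    absence of free summands in the second cohomology of subgroups
    of index $p$.  We give a short proof of their theorem which is
    the same for all primes.  It uses neither the Elementary Type
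    Conjecture nor the Merkurjev--Suslin theorem.  The field enters
    only through the Kummer sequence and Hilbert's Theorem 90.
\end{abstract}


\maketitle

\parskip=8pt plus 2pt minus 2pt

Fix a prime $p$ and a field $F$ with a primitive $p$-th root of
unity $\xi_p$.  Write $F(p)$ for the maximal Galois $p$-extension of
$F$, and put $G=\Gal(F(p)/F)$.  A finitely generated pro-$p$-group
$P$ is called \emph{Demu\v{s}kin} if $H^2(P,\Fp)$ is one-dimensional
and the cup product on $H^1(P,\Fp)$ is nondegenerate.  The basic
example is the group $G$ of a $p$-adic field.

Labute, Lemire, Min\'a\v{c}, and Swallow \cite[Theorem~1]{LLMS}
found that one can recognize when $G$ is Demu\v{s}kin from its
action on the groups $H^2(N,\Fp)$, where $N$ runs over the subgroups
of index $p$.  (When $G$ is finitely generated, all such subgroups
are open and normal.)  Unlike the earlier criterion of Dummit and
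Labute \cite{DuLa}, theirs does not presuppose that $H^2(G,\Fp)$ is
one-dimensional.  The purpose of this paper is to give a simple
proof of their theorem, in the following unconditional form.

\begin{theorem}\label{th:main}
    Suppose that $\xi_p\in F$ and that $G=\Gal(F(p)/F)$ is finitely
    generated, with $\cd(G)=2$.  If $N$ has index $p$ in $G$, then
    the following are equivalent:
    \begin{enumerate}
        \item no nonzero direct summand of the $\Fp[G/N]$-module
        $H^2(N,\Fp)$ is free;
        \item $G/N$ acts trivially on $H^2(N,\Fp)$.
    \end{enumerate}
    Moreover, $G$ is a Demu\v{s}kin group if and only if these
    conditions hold for all subgroups $N$ of index $p$.
\end{theorem}

The proof in \cite{LLMS} first determines the module $H^2(N,\Fp)$,
using theorems of Merkurjev and Suslin.  This reduces the problem to
showing that $\dim H^2(G,\Fp)=1$ when the cup product is
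\emph{strongly regular}, that is, when
$\chi\cup H^1(G,\Fp)=H^2(G,\Fp)$ for all nonzero
$\chi\in H^1(G,\Fp)$.  For $p=2$ that step is a counting argument of
Kula, based on the linkage of quaternion algebras.  For $p>2$ it is
carried out under the Elementary Type Conjecture, by means of a
theorem of Kula on $p$-quaternionic pairings.

It is already known that the Conjecture can be dropped.  Chipchakov
\cite[Corollary~5.3]{Ch2} proved that a finitely generated $G$ with
strongly regular cup product is free or Demu\v{s}kin.  He obtains
this within a class field theory for $p$-quasilocal fields.  That
theory rests on the fact that, for such a field, the norm groups of
two distinct cyclic extensions of degree $p$ generate $F^\times$,
which is proved in \cite[\S\S5--6]{Ch1} with the help of function
fields of Brauer--Severi varieties.  Also, a recent preprint of
Pstragowski \cite{Ps} gives a proof of the Conjecture itself, using
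valuation theory and the norm residue theorem.

We use none of these results, but we take from Chipchakov the idea
of working with the whole $p$-primary Brauer group.  For nonreal
$p$-quasilocal fields, his conclusions include that this group is
divisible, with trivial Galois action, over every finite Galois
$p$-extension \cite[Proposition~2.2]{Ch2}.  Our observation is that
when $\cd(G)=2$ divisibility is available at the outset, and that it
makes the rest formal.  Dividing by $p$ once proves that (1) implies
(2).  Together with a classical identity in a group ring,
divisibility then carries the triviality of the action from the
subgroups $N$ to their intersection $\Phi$.  Finally, one connecting
homomorphism gives both defining properties of a Demu\v{s}kin group.
This last step is a cohomological counterpart of the computation of
norm indices in \cite[Theorem~3.1]{Ch2}.

Section~\ref{se:prelim} contains two standard lemmas.  We treat a
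single subgroup $N$ in section~\ref{se:N}, pass to $\Phi$ in
section~\ref{se:Phi}, and deduce Theorem~\ref{th:main} in
section~\ref{se:proof}.  In section~\ref{se:other}, which is not
needed for the proof, we note that the characterization fails for
general pro-$p$-groups.

\section{Corestriction and the Brauer Group}\label{se:prelim}

Until the end of the proof of Theorem~\ref{th:main}, $F$ and $G$ are
as in its statement.  We abbreviate $H^i(U,\Fp)$ to $H^i(U)$.  Since
$\cd(G)=2$, we have $H^2(G)\ne 0$, and $H^3(U)=0$ for every open
subgroup $U$.  For the same reason, the functor $H^2(G,-)$ is right
exact on finite discrete $\Fp[G]$-modules.  (See
\cite[\S III.3]{NSW}.)

Let $V\subset U$ be open normal subgroups of $G$, and let $A$ be a
discrete $G$-module.  Then $G$ acts on $H^2(U,A)$ through $G/U$.
The restriction and corestriction maps between $H^2(U,A)$ and
$H^2(V,A)$ are $G$-equivariant and natural in $A$, and they satisfy
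\begin{equation*}
    \cor\circ\res=[U:V],\qquad
    \res\circ\cor=\nu_{U/V}:=\sum_{g\in U/V}g.
\end{equation*}
Shapiro's Lemma identifies $H^2(U)$ with $H^2(G,\Fp[G/U])$.  Under
this identification the augmentation $\Fp[G/U]\to\Fp$ induces
$\cor$, and right multiplication by $g^{-1}$ induces the action of
$g$.  (See \cite[\S\S I.5--I.6]{NSW}.)

\begin{lemma}\label{le:cor}
    For $U$ open and normal in $G$, the map $\cor:H^2(U)\to H^2(G)$
    is surjective, with kernel $\sum_{g\in G/U}(g-1)H^2(U)$.  In
    particular, it is injective if $G$ acts trivially on $H^2(U)$.
\end{lemma}

\begin{proof}
    Apply the right exact functor $H^2(G,-)$ to the exact sequence
    \begin{equation*}
        \bigoplus_{g\in G/U}\Fp[G/U]\to\Fp[G/U]\to\Fp\to 0,
    \end{equation*}
    whose first map is $(a_g)\mapsto\sum a_g(g-1)$.
\end{proof}

For $U$ open and normal in $G$, put
\begin{equation*}
    B(U)=H^2(U,F(p)^\times),
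\end{equation*}
written additively.  This is the part of the Brauer group of the
fixed field of $U$ that is split by $F(p)$.  The next lemma is the
only place where we use that $G$ comes from a field.

\begin{lemma}\label{le:div}
    The group $B(U)$ is a $p$-primary torsion group, and
    $pB(U)=B(U)$.  The inclusion
    $\Fp\cong\langle\xi_p\rangle\subset F(p)^\times$ identifies
    $H^2(U)$ with $\{x\in B(U)\mid px=0\}$.
\end{lemma}

\begin{proof}
    The first assertion holds because $U$ is a pro-$p$-group.  By
    Kummer theory every element of $F(p)^\times$ is a $p$-th power,
    so the Kummer sequence gives an exact sequence
    \begin{equation*}
        H^1(U,F(p)^\times)\to H^2(U)\to B(U)
        \xrightarrow{\ p\ }B(U)\to H^3(U).
    \end{equation*}
    The first term vanishes by Hilbert's Theorem 90, and the last
    because $\cd(G)=2$.
\end{proof}

From now on we regard $H^2(U)$ as a subgroup of $B(U)$.  As this
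inclusion comes from a map of $G$-modules, it is compatible with
$\res$, $\cor$, and the action of $G$.

\section{Free Summands and $H^2(N,\Fp)$}\label{se:N}

\begin{proposition}\label{pr:N}
    For a subgroup $N$ of index $p$ in $G$, the following are
    equivalent:
    \begin{enumerate}
        \item[(a)] the $\Fp[G/N]$-module $H^2(N)$ has no nonzero
        free summand;
        \item[(b)] $\res:H^2(G)\to H^2(N)$ is the zero map;
        \item[(c)] $G$ acts trivially on $H^2(N)$;
        \item[(d)] $G$ acts trivially on $B(N)$.
    \end{enumerate}
\end{proposition}

\begin{proof}
    Put $M=H^2(N)$ and $t=\sigma-1$, where $\sigma$ generates $G/N$.
    Then $\Fp[G/N]=\Fp[t]/(t^p)$, and $\nu_{G/N}=t^{p-1}$ in this
    ring.

    (a)$\implies$(b).  An element $x\in M$ with $t^{p-1}x\ne 0$
    would generate a free submodule, and this would be a summand
    because $\Fp[G/N]$ is self-injective.  Hence, by
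    Lemma~\ref{le:cor},
    \begin{equation*}
        \res H^2(G)=\res\cor M=t^{p-1}M=0.
    \end{equation*}

    (b)$\implies$(c).  Let $x\in M$.  By Lemma~\ref{le:div} we may
    write $\cor x=p\beta$ with $\beta\in B(G)$.  The element
    $y=\res\beta$ of $B(N)$ satisfies
    \begin{equation*}
        py=\res\cor x=0,\qquad \cor y=p\beta=\cor x,\qquad
        \sigma y=y.
    \end{equation*}
    The first equation shows that $y\in M$.  The second then gives
    $x-y\in tM$, by Lemma~\ref{le:cor}, and the third gives
    $tx=t(x-y)\in t^2M$.  Therefore $tM=t^2M=\dots=t^pM=0$.

    (c)$\implies$(d).  By Lemmas~\ref{le:cor} and \ref{le:div}, the
    kernel of $\cor:B(N)\to B(G)$ is a $p$-primary torsion group
    with no element of order $p$, so it is zero.  Thus $B(N)$ embeds
    equivariantly in $B(G)$, on which $G$ acts trivially.

    (d)$\implies$(a).  This is clear, since $M\subset B(N)$.
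\end{proof}

\section{The Frattini Subgroup and the Cup Product}\label{se:Phi}

Choose a basis $\chi_1,\dots,\chi_d$ of $H^1(G)$, and note that
$1\le d<\infty$.  The homomorphism
\begin{equation*}
    \chi=(\chi_1,\dots,\chi_d):G\to\Fp^d
\end{equation*}
is surjective, and its kernel is the Frattini subgroup $\Phi$ of
$G$.  The subgroups of index $p$ in $G$ correspond to the
hyperplanes of $G/\Phi\cong\Fp^d$.

\begin{proposition}\label{pr:Phi}
    If $G$ acts trivially on $B(N)$ for every subgroup $N$ of index
    $p$, then $G$ acts trivially on $B(\Phi)$.
\end{proposition}

\begin{proof}
    Put $c=(p^{d-1}-1)/(p-1)$.  There are $p^{d-1}+c$ hyperplanes in
    $\Fp^d$, and each nonzero vector lies in exactly $c$ of them.
    This gives the classical identity
    \begin{equation*}
        p^{d-1}=\Big(\sum_{[G:N]=p}\nu_{N/\Phi}\Big)
        -c\,\nu_{G/\Phi}\qquad\text{in }\Z[G/\Phi].
    \end{equation*}
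    If $U$ is $G$ or one of the subgroups $N$, then $G$ acts
    trivially on $B(U)$, and hence on
    $\nu_{U/\Phi}B(\Phi)\subset\res B(U)$.  By the identity, $G$
    acts trivially on $p^{d-1}B(\Phi)$, which is all of $B(\Phi)$ by
    Lemma~\ref{le:div}.
\end{proof}

\begin{proposition}\label{pr:cup}
    If $G$ acts trivially on $H^2(\Phi)$, then $G$ is a
    Demu\v{s}kin group.
\end{proposition}

\begin{proof}
    Let $G$ act on $E=\Fp\oplus\Fp^d$ by $g(a,v)=(a,v+a\chi(g))$.
    The exact sequence of $G$-modules $0\to\Fp^d\to E\to\Fp\to 0$
    gives an exact sequence
    \begin{equation*}
        H^1(G)\xrightarrow{\ \delta\ }H^2(G)^d\to H^2(G,E)
        \xrightarrow{\ \pi\ }H^2(G).
    \end{equation*}
    For $\psi\in H^1(G)$, the cochain $g\mapsto(\psi(g),0)$ has
    coboundary $(g,h)\mapsto(0,\psi(h)\chi(g))$, so that
    \begin{equation*}
        \delta(\psi)=(\chi_1\cup\psi,\dots,\chi_d\cup\psi).
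    \end{equation*}

    The augmentation $\Fp[G/\Phi]\to\Fp$ factors through the
    surjection of $G$-modules $\Fp[G/\Phi]\to E$,
    $g\mapsto(1,\chi(g))$.  By right exactness,
    $\cor:H^2(\Phi)\to H^2(G)$ is therefore a surjection
    $H^2(\Phi)\to H^2(G,E)$ followed by $\pi$.  Since $\cor$ is
    injective by Lemma~\ref{le:cor}, so is $\pi$.  Hence $\delta$ is
    surjective, and
    \begin{equation*}
        d\ge d\cdot\dim H^2(G).
    \end{equation*}
    As $H^2(G)\ne0$, it follows that $\dim H^2(G)=1$ and that
    $\delta$ is bijective.  The injectivity of $\delta$ says that
    the cup product is nondegenerate.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{se:proof}

Conditions (1) and (2) are conditions (a) and (c) of
Proposition~\ref{pr:N}, so they are equivalent.

Suppose that they hold for every $N$.  Then $G$ acts trivially on
each $B(N)$ by Proposition~\ref{pr:N}, and hence on
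$H^2(\Phi)\subset B(\Phi)$ by Proposition~\ref{pr:Phi}.  By
Proposition~\ref{pr:cup}, $G$ is Demu\v{s}kin.

Conversely, let $G$ be Demu\v{s}kin, and let $N$ have index $p$.
Write $N=\ker\psi$ with $0\ne\psi\in H^1(G)$.  Then
$H^2(G)=\psi\cup H^1(G)$, and $\psi$ restricts to zero on $N$.  Thus
condition (b) of Proposition~\ref{pr:N} holds, and with it (1) and
(2). \qed

\begin{remark}
    For an arbitrary $N$ of index $p$, the argument for
    (b)$\implies$(c) shows that $t^{p-1}x=0$ implies $tx\in t^2M$.
    Now $M=H^2(N)$ is a direct sum of cyclic
    $\Fp[t]/(t^p)$-modules, and a generator of a summand of
    dimension strictly between $1$ and $p$ would violate this
    implication.  So $H^2(N)$ is the direct sum of a trivial module
    and a free module.  This recovers, for $\cd(G)=2$, the existence
    of the decomposition in \cite[Theorem~3]{LLMS}.
\end{remark}

\begin{remark}
    It is noted in \cite{LLMS} that in place of $\cd(G)=2$ one may
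    assume that $H^2(G)\ne0$ and that $\cor:H^2(N)\to H^2(G)$ is
    surjective for all $N$ of index $p$.  These assumptions in fact
    imply $\cd(G)=2$ (compare \cite{LLMS2}).  Indeed, for
    $N=\ker\psi$ the projection formula gives
    \begin{equation*}
        \psi\cup H^2(G)=\cor\big(\res\psi\cup H^2(N)\big)=0,
    \end{equation*}
    while by the Rost--Voevodsky norm residue theorem $H^3(G)$ is
    spanned by products of classes of degree one.  That theorem is
    needed only for this remark.
\end{remark}

\section{Other Pro-$p$-Groups}\label{se:other}

It is asked in \cite{LLMS} whether the characterization extends to
all finitely generated pro-$p$-groups of cohomological dimension
$2$.  Labute's mild groups show that it does not, so some input such
as Lemma~\ref{le:div} is necessary.  We use the criterion of Labute
\cite{La} and Schmidt \cite{Sch}: if $p$ is odd and $P$ is a
finitely presented pro-$p$-group such that $H^1(P)=X\oplus Y$ with
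$Y\cup Y=0$ and $X\cup Y=H^2(P)\ne0$, then $\cd(P)=2$.

Let $p$ be odd, let $a$ be an integer that is not a square modulo
$p$, and consider the pro-$p$-group
\begin{equation*}
    P=\big\langle x_1,x_2,y_1,y_2\ \big\vert\
    [x_1,y_1][x_2,y_2],\ [x_1,y_2][x_2,y_1]^a\big\rangle.
\end{equation*}
Let $X$ and $Y$ be spanned by the classes dual to the $x_i$ and to
the $y_i$, respectively.  The cup product can be read off from the
relations \cite[\S III.9]{NSW}.  We have $H^2(P)\cong\Fp^2$ and
$X\cup X=Y\cup Y=0$, while for $u\in X$ and $v\in Y$,
\begin{equation*}
    u\cup v=(u_1v_1+u_2v_2,\ u_1v_2+au_2v_1).
\end{equation*}
As a linear map in $v$ this has determinant $u_1^2-au_2^2$, and as a
linear map in $u$ it has determinant $av_1^2-v_2^2$.  Neither form
has a nontrivial zero.  Hence the cup product is strongly regular,
and $\cd(P)=2$ by the criterion.

If $N=\ker\psi$ has index $p$ in $P$, then restriction to $N$ kills
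$H^2(P)=\psi\cup H^1(P)$.  So $\nu_{P/N}=\res\circ\cor$ kills
$H^2(N)$, which therefore has no nonzero free summand.  But $P$ is
not Demu\v{s}kin, since $\dim H^2(P)=2$.

\end{document}
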